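\documentclass[oneside,article]{memoir}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\isopage[12]
\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\face}{\operatorname{face}}
\newcommand{\SP}{\operatorname{SP}}
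\newcommand{\sk}{\operatorname{sk}}
\newcommand{\nerve}{\mathrm{N}_1}
\newcommand{\real}[1]{\lVert #1 \rVert}
\newcommand{\from}{\colon}
\newcommand{\noproof}{\hfill\qedsymbol}

\title{Symmetric products of graphs and the failure of the discrete Dold--Thom theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the symmetric products of a graph do not compute its discrete homology.
For a discrete sphere of large dimension, the stable homotopy groups of spheres split off the A-groups of every symmetric product, finite or infinite, in a range that grows linearly with the dimension.

We deduce that the infinite symmetric product of a large hypercube is not weakly contractible.
Hence no homotopy invariant homology theory of graphs satisfies a Dold--Thom theorem for this construction.
\end{abstract}

\tableofcontents*

\section*{Introduction}

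Discrete homotopy theory \cite{BKLW,BBLL} studies a graph $G$ through the maps it receives from grids.
Its basic invariants are the A-groups $A_i(G)$ and the discrete homology groups $DH_i(G)$ of \cite{BCW}.
Carranza and Kapulkin \cite{CK24} identified the A-groups with the homotopy groups of a cubical set, the nerve $\nerve G$, whose homology is $DH_*(G)$.
It is by now known, for several classical theorems, whether they carry over to graphs.
The Hurewicz theorem does \cite{CK24}, graphs model all homotopy $n$-types \cite{CK26}, and Eilenberg--MacLane graphs exist \cite{Wille}.
On the other hand, Ivanov and Xu \cite{IX} showed that graphs do not model all homotopy types.

This paper is about the Dold--Thom theorem \cite{DT}, which says that $\pi_i(\SP^\infty X) \cong \tilde{H}_i(X)$ for a connected CW complex $X$.
The counterpart of $\SP^n X$ for a graph $G$ is the \emph{reduced power} $G^{(n)}$.
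Its vertices are the placements of $n$ indistinguishable tokens on the vertices of $G$, and an edge slides one token along an edge of $G$.
Adding tokens at a base vertex produces the infinite symmetric product $G^{(\infty)}$.
Lutz \cite[Thm.~1.1]{Lutz} proved that $A_1(G^{(n)}) \cong DH_1(G)$ for connected $G$ and $n \geq 2$.
This is the first case of the \emph{discrete Dold--Thom problem}: is there an isomorphism
\[ A_i(G^{(n)}) \cong DH_i(G) \]
for $n = \infty$, or for $n$ large compared to $i$?
To our knowledge, the problem has been open in all degrees $i \geq 2$.

We answer it in the negative, in every sufficiently large degree.
Write $\pi_l^{\mathrm{st}}$ for the $l$-th stable homotopy group of spheres.

\begin{theorem*}[cf.~Corollary~\ref{cor:sphere}]
Let $d$ be sufficiently large, and let $G$ be the boundary of the grid $\{0, \dots, m\}^{d+1}$, where $m \geq 4(d+1)$.
For all $1 \leq n \leq \infty$ and $1 \leq l \leq 10^{-7} d$, the group $\pi_l^{\mathrm{st}}$ is a direct summand of $A_{d+l}(G^{(n)})$, whereas $DH_{d+l}(G) = 0$.
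\end{theorem*}

In particular, the Hopf map, which dies in the symmetric square of a topological sphere, survives in all symmetric products of a discrete one.
Spheres play no special role here: the symmetric products of a suitable graph retain the stable homotopy groups of any finite complex.

\begin{theorem*}[cf.~Corollary~\ref{cor:stable}]
Let $Y$ be a pointed finite simplicial complex and $l \geq 0$.
For every sufficiently large $d$ there is a finite connected graph $G$ such that $DH_{d+l}(G) \cong \tilde{H}_l(Y)$ and, for all $1 \leq n \leq \infty$, the stable homotopy group $\pi_l^{\mathrm{st}}(Y)$ is a direct summand of $A_{d+l}(G^{(n)})$.
\end{theorem*}

These failures occur in degrees where $G$ itself has the expected homotopy and homology groups.
They are thus different from the phenomenon of \cite{IX}, where a subdivided complex departs from its topological model in degrees that are large compared to the subdivision.
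Nor can they be repaired by changing the homology theory, since the symmetric product is not homotopy invariant.

\begin{theorem*}[cf.~Theorem~\ref{thm:hypercube}]
Let $Q$ be a hypercube graph of sufficiently large dimension.
Although $Q$ is contractible, both $Q^{(2)}$ and $Q^{(\infty)}$ have a nontrivial A-group.
\end{theorem*}

The idea behind the proofs is the following.
Each edge of a cube in $G^{(n)}$ moves at most one token, so a cube of dimension close to $d$ has room for only one token to explore a $d$-dimensional cell of $G$.
Recording the position of that token should give a retraction of a skeleton of the nerve onto the sphere.
The difficulty is that tokens have no identity: inside a cube they can trade places, so the token in question need not be well defined.

We get around this with probability.
A point of the nerve determines a random configuration, and we look at the vertices of $G$ whose number of tokens changes only with exponentially small probability.
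An entropy inequality shows that these vertices carry essentially one token.
The Poincar\'e inequality then shows that, at the moment when this token ceases to be detectable, its mean position is close to a cell of small dimension, so that it can be forgotten continuously.
The analytic tools are standard.
The entropy estimate follows the usual proof of the edge-isoperimetric inequality on the hypercube (see \cite[Ch.~4]{BLM}), and our use of near-equality in the Poincar\'e inequality is in the spirit of Friedgut, Kalai, and Naor \cite{FKN}.

We have not optimized the constants.
Our method does not determine the least degree in which the Dold--Thom isomorphism fails, and the discrepancy it exhibits for spheres is torsion.

\medskip
\textbf{Organization of the paper.}
Section~\ref{sec:graphs} sets up nerves, symmetric products, and the graphs that serve as counterexamples.
Section~\ref{sec:random} contains the probabilistic estimates.
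These are assembled into a continuous map on a skeleton of the nerve in Section~\ref{sec:main}, and the three theorems above are derived from this map in Section~\ref{sec:consequences}.

\section{Discrete homotopy theory} \label{sec:graphs}

\subsection*{Graphs and their nerves}

Graphs are simple and undirected, and may be infinite.
A \emph{graph map} sends adjacent vertices to adjacent or equal vertices.
We write $I_m$ for the path with vertices $0, \dots, m$, and $\otimes$ for the box product, in which an edge moves one coordinate along an edge and fixes the other.
The \emph{hypercube} $Q_k = I_1^{\otimes k}$ has vertex set $\{0,1\}^k$.
A \emph{homotopy} is a graph map $G \otimes I_m \to H$, and $G$ is \emph{contractible} if its identity is homotopic to a constant map.

The \emph{nerve} $\nerve G$ is the cubical set, with both connections, whose $k$-cubes are the graph maps $Q_k \to G$.
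A homotopy of graph maps induces a homotopy between the maps of nerves, so a contractible graph has a contractible nerve.
We access the A-groups and discrete homology only through the following theorem.

\begin{theorem} \label{thm:nerve}
Let $(G,v)$ be a pointed graph and $|\nerve G|$ the geometric realization of its nerve.
There are natural isomorphisms
\begin{enumerate}
  \item $A_i(G,v) \cong \pi_i(|\nerve G|, v)$ \textup{\cite[Thm.~5.1]{CK24}};
  \item $DH_i(G) \cong H_i(|\nerve G|)$ \textup{\cite[Cor.~3.10]{BGJW}}. \noproof
\end{enumerate}
\end{theorem}

A \emph{carrier} from a CW complex $Y$ to a space $Y'$ assigns to each cell $e$ a subspace $C(e) \subseteq Y'$, so that $C(e') \subseteq C(e)$ whenever $e'$ meets the closure of $e$.
A map is \emph{carried} by $C$ if it sends each $e$ into $C(e)$.
The next lemma is the familiar induction over cells (cf.~\cite[Lem.~10.1]{Bjorner}).

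\begin{lemma} \label{lem:carrier}
If every $C(e)$ is $(h-1)$-connected, then a carried map on a subcomplex of $\sk_h Y$ extends to a carried map on $\sk_h Y$.
If every $C(e)$ is contractible, then a carried map on $Y$ exists, and any two are homotopic. \noproof
\end{lemma}

\subsection*{Realization by product measures}

We use a variant of the geometric realization whose points are probability measures.

\begin{construction}
For $y \in [0,1]^k$, let $\mu_y$ be the product measure on $\{0,1\}^k$ under which the $a$-th coordinate equals $1$ with probability $y_a$.
Faces, degeneracies, and connections push product measures forward to product measures.
This makes the cubes $[0,1]^k$ into a cocubical space, in which the connections are given by $y_a y_{a+1}$ and $y_a + y_{a+1} - y_a y_{a+1}$.
We write $\real{-}$ for its colimit-preserving extension to cubical sets.
The space $\real{Y}$ is a CW complex with one cell for each non-degenerate cube of $Y$.
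\end{construction}

\begin{lemma} \label{lem:realization}
The spaces $|Y|$ and $\real{Y}$ are connected by a natural zigzag of weak equivalences.
\end{lemma}

\begin{proof}
Let $P^k$ be the simplex of all probability measures on $\{0,1\}^k$.
These form a cocubical space under pushforward; write $|-|_P$ for the resulting realization.
The assignment $y \mapsto \mu_y$ gives a natural map $\real{Y} \to |Y|_P$.
Sending $y$ to the law of $(\mathbf{1}[U < y_a])_a$, with $U$ uniform in $[0,1)$, commutes with the usual connections $\max$ and $\min$, and gives a natural map $|Y| \to |Y|_P$.

Each of the three functors takes $\partial \square^k \to \square^k$ to the inclusion of the union of the facets, which is a cofibration into a contractible space.
A cubical set is built from its skeleta by attaching cubes along these inclusions.
By induction on the dimension and the gluing lemma, both maps are weak equivalences for finite-dimensional $Y$.
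The general case follows by passing to the colimit.
\end{proof}

We abbreviate $\real{\nerve G}$ to $\real{G}$.
A point of $\real{G}$ is represented by a pair $(F,y)$ with $F \from Q_k \to G$ and $y \in [0,1]^k$.
By construction, the measure $F_* \mu_y$ on the vertices of $G$ does not depend on the representative.
We call it the \emph{law} of the point.

\subsection*{Symmetric products}

\begin{definition}
Let $G$ be a graph with a base vertex $v_0$.
\begin{enumerate}
  \item The graph $\Z[G]$ has as vertices the finite formal sums $c = \sum_p c_p \, p$ of vertices of $G$ with integer coefficients.
  Two of them are adjacent if their difference is $q - p$ for an edge $pq$ of $G$.
  We write $\Z[G]_n$ for the subgraph induced on the sums with $\sum_p c_p = n$.
  \item For $1 \leq n < \infty$, the \emph{reduced power} $G^{(n)}$ is the subgraph of $\Z[G]_n$ induced on the sums with nonnegative coefficients.
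  \item The graph $G^{(\infty)}$ is the colimit of the maps $G^{(n)} \to G^{(n+1)}$ that add $v_0$.
\end{enumerate}
\end{definition}

The maps $c \mapsto c - (n-1)v_0$ identify $G^{(\infty)}$ with the subgraph of $\Z[G]_1$ induced on the sums with $c_p \geq 0$ for all $p \neq v_0$.
Thus the inclusion $G \to \Z[G]$, $p \mapsto p$, factors as
\begin{equation} \label{eq:factor}
  G = G^{(1)} \to G^{(2)} \to \cdots \to G^{(\infty)} \to \Z[G].
\end{equation}
The graphs $\Z[G]_n$ and, for finite $n$, the graphs $G^{(n)}$ are functorial in $G$.

\subsection*{Lattice graphs}

For the rest of the paper, we fix integers $D \geq 1$ and $m \geq 4D$, and write $\Gamma = I_m^{\otimes D}$.
By a \emph{subcomplex} of $[0,1]^D$ we mean a nonempty union $K$ of closed faces, and $\sk_s K$ is the union of its faces of dimension at most $s$.
The dilate $mK$ is a union of unit lattice cubes of various dimensions, which we call its \emph{cells}.

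\begin{definition}
Let $K$ be a subcomplex of $[0,1]^D$.
\begin{enumerate}
  \item The graph $G_K$ is the subgraph of $\Gamma$ induced on the vertices lying in $mK$.
  \item For a vertex $p$ of $\Gamma$, let $\face(p)$ be the face of $[0,1]^D$ cut out by the equations $z_j = 0$ for all $j$ with $p_j \leq m/4$ and $z_j = 1$ for all $j$ with $p_j \geq 3m/4$.
  The graph $G_K^+$ is the subgraph of $\Gamma$ induced on the vertices with $\face(p) \subseteq K$.
\end{enumerate}
\end{definition}

The graph $G_K^+$ contains every vertex of $\Gamma$ within $\ell^\infty$-distance $m/4$ of $G_K$.
Each cell of $mK$ is a cube of $G_K$, which gives a map $\iota \from K \to \real{G_K}$.
The law of $\iota(z)$ is the product measure with mean $mz$ on the vertices of the smallest cell containing $mz$.

Comparisons in a range, such as the following, are known (cf.~\cite{CK26}).
We give the proof because we need the specific map $\iota$.

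\begin{proposition} \label{prop:range}
The map $\iota$ induces isomorphisms on $\pi_i$ and $H_i$ for $i \leq m-2$.
\end{proposition}

\begin{proof}
Given $F \from Q_k \to G_K$ with $k \leq m-1$, let $B(F)$ be the smallest axis-parallel box containing its image.
No side of $B(F)$ contains both $0$ and $m$.
Choose an endpoint $c_j$ of the $j$-th side, taking $0$ or $m$ if possible.
If $z \in B(F) \cap mK$ and $z_j \neq c_j$, then $0 < z_j < m$, so moving $z_j$ towards $c_j$ keeps $z$ in $mK$.
Doing this one coordinate at a time contracts the space $B(F) \cap mK$.
Doing it in unit steps contracts the graph $B(F) \cap G_K$.

By Lemma~\ref{lem:carrier}, there is a map $\phi \from \sk_{m-1} \real{G_K} \to K$ carried by $F \mapsto \frac{1}{m}(B(F) \cap mK)$.
The composite $\phi\iota$ maps each cell of the subdivided $K$ to itself, so it is homotopic to the identity.
The composite $\iota\phi$ and the inclusion of the skeleton are both carried by $F \mapsto \real{B(F) \cap G_K}$, so they are homotopic.
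The statement follows.
\end{proof}

\section{Random configurations} \label{sec:random}

We fix the constants $\eps = 10^{-7}$ and $\delta = 10^{-4}$.
Throughout this section, we consider a graph map and a point
\[ F \from Q_k \to \Z[\Gamma], \qquad y \in [0,1]^k, \qquad \text{where } k \leq (1+\eps)D, \]
and a random vertex $X$ of $Q_k$ with law $\mu_y$.
We write $F_p(x)$ for the coefficient of $p$ in $F(x)$.
Along an edge of $Q_k$, either $F$ is constant, or $F$ changes by $q-p$ for an edge $pq$ of $\Gamma$; in the second case we say that a token \emph{moves from $p$ to $q$}.

We assume that $D$ is larger than an absolute constant, and $o(1)$ denotes a quantity that tends to $0$ as $D \to \infty$, uniformly in $m$, $k$, $F$, and $y$.
The Euclidean norm is $|\cdot|$ and the $\ell^1$-norm is $|\cdot|_1$.

\subsection*{Three facts about product measures}

For a function $g \geq 0$ on $Q_k$, put $\Ent(g) = \E[g \log_2 g] - \E g \log_2 \E g$.
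Let $\Ent_a(g)$ be the same expression computed in the $a$-th coordinate alone, the others being frozen.
For any function $Z$ on $Q_k$, let $\partial_a Z(x)$ be its value at $x$ with $x_a$ set to $1$, minus its value with $x_a$ set to $0$.

\begin{theorem} \label{thm:tools} \leavevmode
\begin{enumerate}
  \item \textup{\cite[Ch.~4]{BLM}} For $g, g' \geq 0$, we have $\Ent(g + g') \leq \Ent(g) + \Ent(g')$ and $\Ent(g) \leq \sum_a \E \Ent_a(g)$.
  \item \textup{\cite[Thm.~6.2]{BLM}} If $S \from Q_k \to \R$ changes by at most $c$ along each edge, then
  \[ \Prob(S - \E S \geq t) \leq \exp(-2t^2/(kc^2)) \qquad \text{for } t > 0. \]
  \item \textup{\cite[Ch.~8]{ODonnell}} Every $Z \from Q_k \to \R^D$ has an orthogonal decomposition $Z = \sum_{h \geq 0} Z^{=h}$ in $L^2(\mu_y)$, with $Z^{=0} = \E Z$ and $Z^{=1}(x) = \sum_a (x_a - y_a) \, \E \partial_a Z$, such that
  \[ \sum_a y_a (1-y_a) \, \E |\partial_a Z|^2 = \sum_h h \, \E |Z^{=h}|^2. \]
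\end{enumerate}
\end{theorem}

\subsection*{Rare vertices}

\begin{construction} \label{con:weights}
For a vertex $p$ of $\Gamma$, define
\[ t_p = \min_{b \in \Z} \E |F_p - b|, \qquad t_p^* = \sum_{q \in \Gamma} (4D)^{-\dist(p,q)} \, t_q . \]
Let $\phi_\alpha(t)$ be the continuous function of $t \geq 0$ that equals $1$ for $t \leq 2^{-(\alpha + 0.05)D}$, equals $0$ for $t \geq 2^{-\alpha D}$, and is affine in $\log t$ in between.
We assign to $p$ the two weights
\[ \omega_p = \phi_{0.6}(t_p^*), \qquad \omega'_p = \phi_{0.65}(t_p^*). \]
Note that $\omega'_p > 0$ implies $\omega_p = 1$.
The vertex $p$ is \emph{rare} if $\omega_p > 0$.
In that case $t_p \leq t_p^* < 2^{-0.6D} < \frac12$, so the minimum defining $t_p$ is attained at a unique integer $b_p$, and we put $R_p = F_p - b_p$.
If $p$ is not rare, we put $R_p = 0$.
\end{construction}

\begin{lemma} \label{lem:weights}
Let $\lambda = 20 \log_2(4D)/D$.
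\begin{enumerate}
  \item We have $t_p^* \leq 2 \max_q t_q$ and $\sum_p t_p^* \leq 4k$.
  \item If $p$ and $q$ are adjacent, then $|\omega_p - \omega_q| \leq \lambda$ and $|\omega'_p - \omega'_q| \leq \lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $(2D)^h$ vertices lie at distance $h$ from a given one, so $\sum_q (4D)^{-\dist(p,q)} \leq 2$.
Any two values of $F$ differ by at most $k$ moves, so $\sum_p t_p \leq \sum_p \E|F_p(X) - F_p(0)| \leq 2k$.
This proves (1).
For adjacent $p$ and $q$ we have $t_p^* \leq 4D \, t_q^*$, and $\phi_\alpha$ is $(20/D)$-Lipschitz as a function of $\log_2 t$.
This proves (2).
\end{proof}

\begin{definition} \label{def:functionals}
Let $\rho \from \Gamma \to \{-1,1\}^D$ be given by $\rho_j(p) = 1$ if $p_j > m/2$ and $\rho_j(p) = -1$ otherwise.
For a scalar or vector-valued function $\varphi$ on the vertices of $\Gamma$, define functions on $Q_k$ by
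\[ S_\varphi = \sum_p \omega_p R_p \, \varphi(p), \qquad Z = S_\rho, \qquad T = \sum_p \omega'_p R_p, \qquad W = \sum_p |R_p|. \]
Finally, put
\[ \nu = \E T \in \R, \qquad \Psi = \E Z \in \R^D. \]
\end{definition}

When a token moves from $p$ to $q$, the function $S_\varphi$ changes by $\omega_q \varphi(q) - \omega_p \varphi(p)$, and $T$ changes by $\omega'_q - \omega'_p$.

\begin{example}
Let $F$ be a single token running over the vertices of the $D$-dimensional cell on which $\rho$ is bijective.
If $y$ is close to $(\frac12, \dots, \frac12)$, then all weights equal $1$, and we get $\nu = 1$ and $\Psi_j = 2y_j - 1$.
In general, $\nu$ serves to detect a token that is spread over many vertices, and $\Psi$ serves as its mean position.
\end{example}

\begin{lemma} \label{lem:continuous}
The quantities $\nu$ and $\Psi$ depend only on the law of $F(X)$.
For fixed $F$, they are continuous in $y$.
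\end{lemma}

\begin{proof}
Both are expressed through the weights and the numbers $\E R_p$, which depend only on the law.
The weights are continuous in $y$.
On the open set where $t_p < \frac12$, the minimizing integer $b_p$ is locally constant, and on the open set where $t_p > 2^{-0.6D}$, both weights of $p$ vanish.
These two sets cover $[0,1]^k$, so $\omega_p \E R_p$ and $\omega'_p \E R_p$ are continuous.
\end{proof}

The next lemma says that there is no room for two tokens on the rare vertices.

\begin{lemma} \label{lem:budget}
We have $\E W \leq 1.77$.
\end{lemma}

\begin{proof}
Let $p$ be rare.
The function $|R_p|$ takes nonnegative integer values and has mean $t_p$, so
\[ \Ent(|R_p|) \geq t_p \log_2(1/t_p) \geq 0.6 D \, t_p. \]
Consider an edge of $Q_k$ in direction $a$.
On it, $|R_p|$ is either constant, or a constant plus the indicator of one endpoint.
In the second case, subadditivity in Theorem~\ref{thm:tools}(1) gives $\Ent_a(|R_p|) \leq \max_{0 < u \leq 1} u \log_2(1/u) = 1/(e \ln 2)$.
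The second case occurs for at most two vertices $p$.
Summing the other inequality of Theorem~\ref{thm:tools}(1) over all rare $p$, we obtain
\[ 0.6 D \cdot \E W \leq \frac{2k}{e \ln 2}. \]
The claim follows, as $2(1+\eps)/(0.6 \, e \ln 2) < 1.77$.
\end{proof}

\subsection*{Locating the token}

For $j = 1, \dots, D$, define functions $\xi_j^+, \xi_j^- \from \Gamma \to [0,1]$ by
\[ \xi_j^{\pm}(p) = \min\Big(1, \, \max\Big(0, \, \pm \frac{p_j - m/2}{m/4}\Big)\Big). \]
They change by at most $4/m \leq 1/D$ along an edge, and $\pm\rho_j \geq 2\xi_j^\pm - 1$.

\begin{definition}
A vertex $x$ of $Q_k$ is \emph{typical} if each of the $2D+3$ functions
\[ T, \qquad S_1, \qquad S_{\xi_j^{\pm}} \quad (1 \leq j \leq D), \qquad |Z|_1/D \]
is within $D^{-1/4}$ of its mean at $x$.
It is \emph{clean} if it is typical and $W(x) = 1$.
\end{definition}

\begin{lemma} \label{lem:clean}
Suppose that $\nu \geq \frac12$.
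Then $X$ is clean with probability at least $\frac15$.
Moreover, for each clean $x$ there is a vertex $\tau(x)$ of $\Gamma$, with $F_{\tau(x)}$ not identically zero, such that
\[ T(x) = \omega'_{\tau(x)} \qquad \text{and} \qquad S_\varphi(x) = \varphi(\tau(x)) \quad \text{for every } \varphi. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weights}(2), each of the $2D+3$ functions changes by at most $\lambda + 2/D \leq 2\lambda$ along an edge of $Q_k$.
By Theorem~\ref{thm:tools}(2), each deviates from its mean by more than $D^{-1/4}$ with probability at most $2\exp(-D^{-1/2}/(2k\lambda^2))$, which is $o(1/D)$.
So $X$ is typical with probability $1 - o(1)$.

If $x$ is typical, then $T(x) > 0$, so there is a vertex $p$ with $\omega'_p > 0$ and $R_p(x) \geq 1$.
In particular, $W(x) \geq 1$.
As $W$ takes nonnegative integer values,
\[ \E W \geq 2\,\Prob(X \text{ is typical}) - \Prob(X \text{ is clean}), \]
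and the first claim follows from Lemma~\ref{lem:budget}.

If $x$ is clean, then $R_p(x) = 1$ for the vertex $p$ just found, and $R_q(x) = 0$ for $q \neq p$.
Since $\omega'_p > 0$, we have $\omega_p = 1$.
The function $F_p$ is not identically zero, for otherwise $R_p$ would be.
Thus $\tau(x) = p$ has the required properties.
\end{proof}

\begin{proposition} \label{prop:location}
Suppose that $\nu \geq \frac12$.
\begin{enumerate}
  \item We have $\E S_1 \geq 1 - o(1)$ and $\E|Z|^2 \geq (1 - o(1))D$.
  \item There is a vertex $p$ of $\Gamma$, with $F_p$ not identically zero, such that $\Psi_j \geq \frac15$ whenever $p_j \geq 3m/4$, and $\Psi_j \leq -\frac15$ whenever $p_j \leq m/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a clean $x$ and let $p = \tau(x)$.
Then $S_1(x) = 1$ and $|Z(x)|_1 = D$.
Since $x$ is typical, we have $\E S_1 \geq 1 - o(1)$ and $\E|Z|_1 \geq (1 - o(1))D$.
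Part (1) follows, because $\E|Z|^2 \geq (\E|Z|_1)^2/D$.

For (2), we claim that
\[ \pm Z_j \geq 2 S_{\xi_j^\pm} - W \]
holds everywhere on $Q_k$.
It suffices to compare the terms indexed by each vertex $q$.
If $R_q \geq 0$, we use $\pm\rho_j - 2\xi_j^\pm \geq -1$.
If $R_q < 0$, the term on the left is at least $-|R_q|$, and the term of $S_{\xi_j^\pm}$ is at most $0$.
This proves the claim.
Now, if $p_j \geq 3m/4$, then $S_{\xi_j^+}(x) = 1$, so $\E S_{\xi_j^+} \geq 1 - o(1)$.
By the claim and Lemma~\ref{lem:budget}, we get $\Psi_j \geq 2 - 1.77 - o(1) \geq \frac15$.
The case $p_j \leq m/4$ is the same, with $\xi_j^-$.
\end{proof}

Our last estimate concerns the threshold value of $\nu$.

\begin{proposition} \label{prop:gap}
If $\nu = \frac12$, then $|\Psi_j| \geq 2\delta$ for at least $\eps D$ indices $j$.
\end{proposition}

\begin{proof}
Suppose not.
Since $|\Psi_j| \leq \E W \leq 2$ for all $j$, we have
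\[ |\Psi|^2 \leq 4\eps D + 4\delta^2 D \leq 5 \eps D. \]

We first show that $Z$ is close to an affine function.
If, on the edge in direction $a$ through $x$, a token moves from $p$ to $q$ as $x_a$ goes from $0$ to $1$, then
\[ \partial_a Z(x) = u_a(x) + v_a(x), \qquad u_a(x) = \omega_q (\rho(q) - \rho(p)), \qquad v_a(x) = (\omega_q - \omega_p)\rho(p). \]
If no token moves, put $u_a(x) = v_a(x) = 0$.
Then $|u_a|_1 \leq 2$ and $|v_a| \leq \lambda \sqrt{D} = o(1)$.
By Theorem~\ref{thm:tools}(3),
\[ \sum_{h \geq 1} h \, \E|Z^{=h}|^2 \leq \frac{k}{4}(2 + o(1))^2 \leq (1 + \eps + o(1))D. \]
On the other hand, Proposition~\ref{prop:location}(1) gives
\[ \sum_{h \geq 1} \E|Z^{=h}|^2 = \E|Z|^2 - |\Psi|^2 \geq (1 - 5\eps - o(1))D. \]
Subtracting, we find $\sum_{h \geq 2} \E|Z^{=h}|^2 \leq (6\eps + o(1))D$.
Define
\[ L(x) = \sum_a (x_a - y_a) \, \E u_a. \]
Then $\E|Z^{=1} - L|^2 = \sum_a y_a(1-y_a) |\E v_a|^2 = o(D)$.
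By orthogonality,
\[ \E|Z - L|^2 = |\Psi|^2 + \E|Z^{=1} - L|^2 + \sum_{h \geq 2} \E|Z^{=h}|^2 \leq (11\eps + o(1))D. \]

Let $E$ be the set of clean $x$ with $|Z(x) - L(x)|^2 \leq 10^{-4}D$.
By Lemma~\ref{lem:clean} and Markov's inequality,
\[ \Prob(X \in E) \geq \tfrac15 - 0.011 - o(1) \geq \tfrac16. \]
If $x \in E$ and $\tau(x) = p$, then $Z(x) = \rho(p)$, so the Cauchy--Schwarz inequality gives $\langle L(x), \rho(p) \rangle \geq 0.99 D$.
For a fixed $p$, the function $\langle L, \rho(p) \rangle$ has mean $0$, and it changes by at most $|\E u_a|_1 \leq 2$ along an edge in direction $a$.
By Theorem~\ref{thm:tools}(2),
\[ \Prob(X \in E \text{ and } \tau(X) = p) \leq \exp\Big( -\frac{(0.99D)^2}{2k} \Big) \leq e^{-0.49D} \leq 2^{-0.705D}. \]

A vertex with $\omega'_p < 1$ has $t_p^* > 2^{-0.7D}$, so by Lemma~\ref{lem:weights}(1) there are at most $4k \cdot 2^{0.7D}$ such vertices.
Hence
\[ \Prob(X \in E \text{ and } \omega'_{\tau(X)} < 1) \leq 4k \cdot 2^{-0.005D} < \tfrac16. \]
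So there is a clean $x$ with $T(x) = \omega'_{\tau(x)} = 1$.
As $x$ is typical, this gives $\nu \geq 1 - D^{-1/4} > \frac12$, a contradiction.
\end{proof}

\section{Main result} \label{sec:main}

\subsection*{Statement}

From now on, we write
\[ r = \lfloor (1+\eps)D \rfloor, \qquad s = \lfloor (1-\eps)D \rfloor. \]
Let $\kappa \from \R^D \to [0,1]^D$ be the map whose $j$-th coordinate at $u$ is the point of $[0,1]$ nearest to $\frac12 + u_j/(2\delta)$.
Thus $\kappa_j(u) = 1$ exactly when $u_j \geq \delta$, and $\kappa_j(u) = 0$ exactly when $u_j \leq -\delta$.

Let $K$ be a subcomplex of $[0,1]^D$.
Since $\Z[G_K^+]$ is a subgraph of $\Z[\Gamma]$, Lemma~\ref{lem:continuous} allows us to view $\nu$ and $\Psi$ as continuous functions on $\sk_r \real{\Z[G_K^+]}$.
Composing $\iota$ with the inclusion $G_K \to \Z[G_K^+]$ gives a map
\[ \iota^+ \from K \to \sk_r \real{\Z[G_K^+]}. \]

\begin{theorem} \label{thm:main}
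There is an absolute constant $D_0$ such that, for all $D \geq D_0$, all $m \geq 4D$, and every subcomplex $K$ of $[0,1]^D$:
\begin{enumerate}
  \item the formula
  \[ \Theta = \begin{cases} [\kappa(\Psi)] & \text{if } \nu \geq \frac12, \\ \ast & \text{if } \nu \leq \frac12 \end{cases} \]
  defines a continuous map $\Theta \from \sk_r \real{\Z[G_K^+]} \to K/\sk_s K$;
  \item the composite $\Theta \iota^+$ is homotopic to the quotient map $K \to K/\sk_s K$.
\end{enumerate}
\end{theorem}

Part (1) combines Propositions~\ref{prop:location} and~\ref{prop:gap}.
For part (2), we compare $\Psi$ with the actual mean position in the case of a single token.

\subsection*{Proof of part (1)}

\begin{proof}
Consider a point with $\nu \geq \frac12$, represented by $(F,y)$ with $F \from Q_k \to \Z[G_K^+]$ and $k \leq r$.
Let $p$ be the vertex given by Proposition~\ref{prop:location}(2).
Since $F_p$ is not identically zero, $p$ lies in $G_K^+$.
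Since $\delta < \frac15$, we have
\[ \kappa(\Psi) \in \face(p) \subseteq K. \]

If $\nu = \frac12$, then by Proposition~\ref{prop:gap} at least $\lceil \eps D \rceil$ coordinates of $\kappa(\Psi)$ lie in $\{0,1\}$.
As $D - \lceil \eps D \rceil = s$, this means that $\kappa(\Psi) \in \sk_s K$.
So the two cases of the formula define continuous maps on two closed sets that cover the skeleton, and they agree on the intersection.
\end{proof}

\subsection*{Proof of part (2)}

For $z \in K$, let $\mu^z$ be the law of $\iota(z)$, a product measure on the vertices of a cell, and put
\[ \bar\rho(z) = \sum_p \mu^z(p) \rho(p). \]
This is continuous in $z$.
Moreover, $\bar\rho_j(z) = -1$ if $z_j = 0$, and $\bar\rho_j(z) = 1$ if $z_j = 1$.
We write $\nu(z)$ and $\Psi(z)$ for the values of $\nu$ and $\Psi$ at $\iota^+(z)$.
At this point, $F_p$ is the indicator of the event that the token is at $p$, so $t_p = \min(\mu^z(p), 1 - \mu^z(p))$.

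\begin{lemma} \label{lem:single}
Let $D$ be sufficiently large and $z \in K$.
\begin{enumerate}
  \item If $\nu(z) \geq \frac12$, then $|\Psi_j(z) - \bar\rho_j(z)| \leq \delta$ for all $j$.
  \item If $\nu(z) \leq \frac12$, then $\kappa(\bar\rho(z)) \in \sk_s K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose first that some rare vertex $p$ has $b_p = 1$.
Then $1 - \mu^z(p) < 2^{-0.6D}$, and hence $\nu(z) \leq \sum_q t_q \leq 2 \cdot 2^{-0.6D} < \frac12$, contrary to the assumption.
So $b_p = 0$ for all rare $p$, and $\E S_\varphi = \sum_p \omega_p \mu^z(p) \varphi(p)$ for every $\varphi$.
Therefore
\[ |\Psi_j(z) - \bar\rho_j(z)| \leq \sum_p (1 - \omega_p)\mu^z(p) = 1 - \E S_1, \]
which is $o(1)$ by Proposition~\ref{prop:location}(1).

For (2), note that $\kappa(\bar\rho(z))$ lies in the smallest face containing $z$, and so in $K$.
Suppose that it is not in $\sk_s K$.
Then $|\bar\rho_j(z)| < \delta$ for more than $s$ indices $j$.
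For each such $j$, the $j$-th coordinate of the token takes any given value with probability at most $(1+\delta)/2$.
By independence,
\[ \mu^z(p) \leq \Big( \frac{1+\delta}{2} \Big)^{s} \leq 2^{-0.9D} \qquad \text{for all } p. \]
By Lemma~\ref{lem:weights}(1), we get $t_p^* \leq 2^{1-0.9D}$, so $\omega'_p = 1$ and $b_p = 0$ for all $p$.
Thus $\nu(z) = 1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For $z \in K$ and $\theta \in [0,1]$, define
\[ H_\theta(z) = \begin{cases} \big[\kappa\big((1-\theta)\Psi(z) + \theta \bar\rho(z)\big)\big] & \text{if } \nu(z) \geq \frac12, \\ \ast & \text{if } \nu(z) \leq \frac12. \end{cases} \]
In the first case, Lemma~\ref{lem:single}(1) shows that each coordinate of the argument of $\kappa$ is within $\delta$ of both $\Psi_j(z)$ and $\bar\rho_j(z)$.
Comparing with $\bar\rho(z)$, we see that the value of $\kappa$ lies in the smallest face containing $z$, hence in $K$.
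Comparing with $\Psi(z)$ and using Proposition~\ref{prop:gap}, we see that it lies in $\sk_s K$ when $\nu(z) = \frac12$.
So $H$ is a well-defined homotopy of maps $K \to K/\sk_s K$.

We have $H_0 = \Theta\iota^+$.
By Lemma~\ref{lem:single}(2), the map $H_1$ is the composite of $\kappa\bar\rho \from K \to K$ with the quotient map.
Finally, $\kappa\bar\rho$ maps each face of $K$ to itself, so it is homotopic to the identity along straight lines.
\end{proof}

\section{Consequences} \label{sec:consequences}

We enlarge $D_0$, if necessary, so that $\eps D_0 \geq 2$.

\subsection*{Failure of the discrete Dold--Thom theorem}

\begin{theorem} \label{thm:split}
Let $D \geq D_0$, and let $K$ be an $s$-connected subcomplex of $[0,1]^D$.
For $1 \leq i < r$:
\begin{enumerate}
  \item we have $A_i(G_K) \cong \pi_i(K)$ and $DH_i(G_K) \cong H_i(K)$;
  \item the map $\pi_i(K) \to \pi_i \real{\Z[G_K^+]}$ induced by $\iota^+$ is split injective;
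  \item for all $1 \leq n \leq \infty$, the map $A_i(G_K) \to A_i(G_K^{(n)})$ is split injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $r \leq m-2$, part (1) follows from Proposition~\ref{prop:range}, Lemma~\ref{lem:realization}, and Theorem~\ref{thm:nerve}.

As $K$ is $s$-connected, the inclusion of $\sk_s K$ is null-homotopic.
By the homotopy extension property, the identity of $K$ is homotopic to a map that is constant on $\sk_s K$.
In other words, the quotient map $K \to K/\sk_s K$ has a left homotopy inverse.
By Theorem~\ref{thm:main}, so does $\iota^+$.
The inclusion of an $r$-skeleton is an isomorphism on $\pi_i$ for $i < r$, and basepoints cause no difficulty because $K$ is simply connected.
This proves (2).

By \eqref{eq:factor} and the naturality in Theorem~\ref{thm:nerve}, the map in (2) factors as
\[ \pi_i(K) \cong A_i(G_K) \to A_i(G_K^{(n)}) \to \pi_i \real{\Z[G_K^+]}, \]
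which proves (3).
\end{proof}

\begin{corollary} \label{cor:sphere}
Let $d \geq D_0$ and $m \geq 4(d+1)$, and let $G$ be the boundary of the grid $I_m^{\otimes (d+1)}$.
For all $1 \leq n \leq \infty$ and $1 \leq l \leq \eps d$, the group $\pi_l^{\mathrm{st}}$ is a direct summand of $A_{d+l}(G^{(n)})$, whereas $DH_{d+l}(G) = 0$.
In particular,
\[ A_{d+1}(G^{(n)}) \not\cong DH_{d+1}(G) \qquad \text{for all } 1 \leq n \leq \infty. \]
\end{corollary}

\begin{proof}
Take $D = d+1$ and $K = \partial [0,1]^D \cong S^d$.
This complex is $(D-2)$-connected, and $s \leq D-2$.
We have $d + l < r$, so Theorem~\ref{thm:split} applies in degree $d+l$.
By the Freudenthal suspension theorem, $\pi_{d+l}(S^d) \cong \pi_l^{\mathrm{st}}$.
For the last statement, recall that $\pi_1^{\mathrm{st}} \cong \Z/2$.
\end{proof}

\subsection*{Stable homotopy groups of finite complexes}

\begin{corollary} \label{cor:stable}
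Let $Y$ be a pointed finite simplicial complex and $l \geq 0$.
For every sufficiently large $d$ there is a finite connected graph $G$ such that $DH_{d+l}(G) \cong \tilde{H}_l(Y)$ and $\pi_l^{\mathrm{st}}(Y)$ is a direct summand of $A_{d+l}(G^{(n)})$ for all $1 \leq n \leq \infty$.
\end{corollary}

\begin{proof}
Let $Y$ have vertices $1, \dots, c$.
The set
\[ K_0 = \{ z \in [0,1]^c \mid \max\nolimits_j z_j = 1 \text{ and } \{ j \mid z_j > 0 \} \text{ is a simplex of } Y \} \]
is a subcomplex of $[0,1]^c$, and dividing by the sum of the coordinates identifies it with $Y$.
Define inductively
\[ K_{d+1} = (K_d \times [0,1]) \cup ([0,1]^{c+d} \times \{0,1\}). \]
This is a subcomplex of $[0,1]^{c+d+1}$ that is homotopy equivalent to the suspension of $K_d$.
Thus $K_d \simeq \Sigma^d Y$, which is $(d-1)$-connected.

Put $D = c + d$ and $m = 4D$.
For large $d$, we have $D \geq D_0$, $s \leq d-1$, and $d + l < r$, and also $\pi_{d+l}(\Sigma^d Y) \cong \pi_l^{\mathrm{st}}(Y)$.
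The graph $G = G_{K_d}$ then has the required properties by Theorem~\ref{thm:split}.
\end{proof}

\subsection*{Symmetric products of hypercubes}

We now show that the failure is already present for contractible graphs.
The argument compares Theorem~\ref{thm:split} with the following classical fact.

\begin{lemma} \label{lem:hopf}
For $d \geq 2$, the inclusion $S^d \to \SP^2(S^d)$ sends the generator $\eta \in \pi_{d+1}(S^d)$ to zero.
\end{lemma}

\begin{proof}
For $d = 2$, the inclusion is $\mathbb{CP}^1 \to \mathbb{CP}^2$, and $\eta$ is the attaching map of the top cell.
For any pointed space $Y$, the map $\Sigma \SP^2(Y) \to \SP^2(\Sigma Y)$ given by $t \wedge \{u,v\} \mapsto \{t \wedge u, t \wedge v\}$ restricts to the identity of $\Sigma Y$.
The general case follows by induction.
\end{proof}

\begin{theorem} \label{thm:hypercube}
Let $D \geq D_0$, and let $Q = Q_k$ with $k \geq 2D$.
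For each $n \in \{2, \infty\}$, there is an $i$ with $1 \leq i \leq D$ such that $A_i(Q^{(n)}) \neq 0$.
\end{theorem}

\begin{proof}
For a graph $B$, put $M(B) = B^{(2)}$ if $n = 2$, and $M(B) = \Z[B]_2$ if $n = \infty$.
Suppose that $A_i(Q^{(n)}) = 0$ for $1 \leq i \leq D$.

We claim that $\real{M(Q)}$ is $D$-connected.
For $n = 2$, this is Theorem~\ref{thm:nerve}, as $Q^{(2)}$ is connected.
For $n = \infty$, the graph $\Z[Q]_2$ is the increasing union, over $h \geq 0$, of the subgraphs induced on the sums with $c_p \geq -h$ for all $p \neq v_0$.
Each of these is a translate of $Q^{(\infty)}$, and the claim follows.
Next, $I_0$, $I_1$, and $I_2$ are retracts of $Q_2$.
So every box $B \subseteq \Gamma$ with sides of length at most $2$ is a retract of $Q$, and $\real{M(B)}$ is $D$-connected.

Let $K = \partial[0,1]^D$ and $m = 4D$.
We identify $K$ with $mK$, and take a vertex $v_0$ of $G_K$ as the basepoint.
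To an unordered pair $\{\sigma, \sigma'\}$ of cells of $mK$, we assign a subgraph $C(\sigma, \sigma')$ of $\Z[G_K^+]$ as follows.
\begin{itemize}
  \item If $\sigma$ and $\sigma'$ are disjoint, it is the subgraph induced on the sums $p + p'$, where $p$ is a vertex of $\sigma$ and $p'$ is a vertex of $\sigma'$.
  This is a hypercube.
  \item Otherwise it is $M(B)$, where $B$ is the smallest box containing $\sigma \cup \sigma'$.
  The sides of $B$ have length at most $2 \leq m/4$, so $B \subseteq G_K^+$.
\end{itemize}
Passing to faces of $\sigma$ and $\sigma'$ can only shrink $C(\sigma, \sigma')$, and in both cases $\real{C(\sigma,\sigma')}$ is $D$-connected.

The barycentric subdivision of the product cell structure on $mK \times mK$ descends to a CW structure on $\SP^2(K)$.
Each of its cells lies in the image of the relative interior of $\sigma \times \sigma'$ for a unique unordered pair $\{\sigma, \sigma'\}$.
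Assigning $\real{C(\sigma,\sigma')}$ to that cell defines a carrier.
On the subcomplex $K \subseteq \SP^2(K)$, it carries the map $\iota^+$ followed by translation by $v_0$.
By Lemma~\ref{lem:carrier}, this map extends to
\[ \sk_{D+1} \SP^2(K) \to \real{\Z[G_K^+]}. \]

By Lemma~\ref{lem:hopf} and cellular approximation, the nonzero class $\eta \in \pi_D(K)$ vanishes in $\sk_{D+1} \SP^2(K)$.
Translation by $v_0$ is an automorphism of $\Z[G_K^+]$, so $\iota^+$ sends $\eta$ to zero in $\pi_D \real{\Z[G_K^+]}$.
Since $K$ is $s$-connected and $D < r$, this contradicts Theorem~\ref{thm:split}(2).
\end{proof}

\begin{remark}
A nonzero class in $A_i(Q^{(\infty)})$ comes from a finite stage, so $A_i(Q^{(n)}) \neq 0$ for all sufficiently large finite $n$ as well.
The hypercube is contractible, and all symmetric products of a point are points.
Hence the groups $A_i(G^{(\infty)})$ are not invariant under homotopy equivalences of graphs, and they cannot agree with any homotopy invariant homology theory.
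\end{remark}

\end{document}
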